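\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\term}{\textbf}
\newcommand{\head}[1]{\medskip\noindent\textbf{\boldmath #1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SRM}{SRM}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Computable models of locally modular strongly minimal theories}
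\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the locally modular case of a conjecture of Andrews and Medvedev. If a locally modular strongly minimal theory in a finite signature has a computable model other than the prime model, then all of its countable models have computable copies. Along the way we show that every locally modular strongly minimal structure is model complete after naming constants.
\end{abstract}
\maketitle

\section{Introduction}

By the Baldwin--Lachlan theorem, the countable models of a strongly minimal theory $T$ which is not $\aleph_0$-categorical form an elementary chain $M_0\prec M_1\prec\dots\prec M_\omega$ \cite{BL}. These models differ only in dimension, yet they need not be equally hard to compute. The \term{spectrum} of $T$, written $\SRM(T)$, is the set of $n\le\omega$ such that $M_n$ has a computable copy. Determining the possible spectra is a long-standing problem of computable model theory.

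Interesting spectra are especially hard to produce in a finite signature. Herwig, Lempp and Ziegler obtained $\{0\}$ \cite{HLZ}. Later examples, such as $\{0,\dots,n\}$ and $\{0,\dots,n\}\cup\{\omega\}$, come from Hrushovski constructions \cite{A,AMe1}. Andrews and Medvedev conjectured that this is no accident: a theory in a finite signature which satisfies the Zilber trichotomy should have spectrum $\varnothing$, $\{0\}$ or $\omega+1$ \cite[Conjecture 1]{AM}. They proved the following.

\begin{theorem}[Andrews--Medvedev]\label{thm:AM}
Let $T$ be strongly minimal in a finite signature. If $T$ is disintegrated, or is a locally modular expansion of a group, then $\SRM(T)$ is $\varnothing$, $\{0\}$ or $\omega+1$.
\end{theorem}

The conjecture also holds for fields, and they left two cases open: finite covers of groups and finite covers of fields. The first accounts for all remaining locally modular theories. To our knowledge there has been no progress on it since; see \cite{AMe2} for a later account of what is known.

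\begin{question}[Andrews--Medvedev]
Does the conjecture hold for finite covers of modular strongly minimal groups?
\end{question}

We show that it does.

\begin{theorem}\label{thm:main}
Let $T$ be a locally modular strongly minimal theory in a finite signature. If some model of $T$ other than the prime model is computable, then every countable model of $T$ has a computable copy. In particular, $\SRM(T)$ is $\varnothing$, $\{0\}$ or $\omega+1$.
\end{theorem}

In Section~\ref{sec:example} we give a finite cover of a vector space with spectrum $\{0\}$, so this value cannot be dropped even when $T$ is not disintegrated. We do not settle the case of finite covers of fields.

Our plan comes from work of Lutz and Walsh on Tennenbaum's theorem \cite{LW}. Their idea is that model-theoretic tameness does not depend on the signature. It therefore forces algebraic relations to be visible to existential formulas in \emph{whatever} signature a structure is presented, and a computable copy can then explore a hidden graph of bounded degree. Their notion of tameness is mutual algebraicity, which rules out groups. In our setting the hidden object is a group, so we first need a replacement for the quantifier elimination theorem of Laskowski \cite{L1} which they use.

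\begin{theorem}\label{thm:mc}
The elementary diagram of any model of a locally modular strongly minimal theory, in any signature, is model complete.
\end{theorem}

For disintegrated theories this is the main theorem of Goncharov, Harizanov, Laskowski, Lempp and McCoy \cite{GHLLM}. The extensions in \cite{DLR,L1,L2} relax strong minimality but keep the geometry trivial.

Theorem~\ref{thm:mc} lets us compute the group inside a computable model. The harder problem is that the finite fibers above the group can be glued together in complicated ways. A model of dimension one contains no independent pairs, so we must imitate $(x,y)$ by a dependent pair $(x,\lambda x)$. Each formula is fooled for all but finitely many $\lambda$, but we need to know which. We locate the exceptions using a noncommutative form of Fr\'echet's classical method of taking iterated differences in a functional equation. A refinement of the same argument enumerates the algebraic elements by comparing their neighborhoods with that of a generic point. This comparison is the device used for disintegrated theories in \cite{HLZ,AM}.

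\section{Preliminaries on local modularity and strongly minimal groups}

We refer to \cite{P} for background. Rank means Morley rank. A strongly minimal theory is \term{locally modular} if its pregeometry becomes modular after localizing at a non-algebraic element. We will often use \term{uniform finiteness}: for each formula $\phi(z,\bar y)$ there is a number $K$ such that every instance with at least $K$ solutions is cofinite.

\subsection{The group}\label{sec:group}

We need two standard results.

\begin{fact}[Hrushovski \cite{H}; see {\cite[Chapter 5]{P}}]
Let $M$ be strongly minimal, locally modular and not disintegrated. Then $M$ interprets a strongly minimal abelian group $G$ with a definable infinite relation $C\subseteq M\times G$ whose fibers in both directions are finite.
\end{fact}

The existence of a group with such a relation is first order in the parameters. So, passing to a connected component if necessary, we may take the parameters in the prime model $M_0$.

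\begin{fact}[Hrushovski--Pillay \cite{HP}]\label{fact:HP}
In this situation every definable subgroup of $G^n$ is $M_0$-definable, and every $M_0$-definable subset of $G^n$ is a Boolean combination of $M_0$-definable cosets.
\end{fact}

\head{Standing assumptions.}
In the rest of this section and in Section~\ref{sec:proof}, $T$ is a locally modular strongly minimal theory in a finite relational signature, and is neither disintegrated nor $\aleph_0$-categorical. Naming finitely many elements of $M_0$ by unary predicates does not change the spectrum. We may therefore assume that $M_0=\acl(\varnothing)$ and that $G$ and $C$ are $\varnothing$-definable. Then $M_n$ has dimension $n$.

We work in a monster model with imaginaries. Write $G_0=G(M_0)$ for the infinite group of algebraic elements of $G$, and put
\[
F(g)=\{a : C(a,g)\}.
\]
Only finitely many $F(g)$ are empty. After adding finitely many pairs to $C$, every element of the home sort lies in some $F(g)$.

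Let $X$ be an $\acl(B)$-definable coset of a connected group. An element is \term{generic in $X$ over $B$} if it has maximal rank over $B$. Any two such elements are conjugate under an automorphism fixing $\acl(B)$ pointwise. If $L$ is connected, $v$ is generic in $L$ over $b$, and $Y$ is an $M_0$-definable coset, then
\begin{equation}\label{eq:generic}
b+v\in Y\iff b+L\subseteq Y.
\end{equation}

\subsection{Basic groups}

Fix a finite set $\HH$ of definable subgroups of powers of $G$; we will choose it in Section~\ref{sec:closure}. A \term{pp-formula} is an existentially quantified conjunction of atomic formulas of the structure $(G,+,-,0,\HH)$. Without parameters, it defines a subgroup, which we call a \term{basic group}. With parameters, it defines a coset of a basic group or the empty set.

A \term{basic component} is the connected component of a basic group. Basic components are closed under products, under images by integer matrices, and under passing to the connected component of the subgroup on which given coordinates vanish.

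For $B\subseteq G$, let $\cl(B)$ be the union of the finite subsets of $G$ which are pp-definable over $B$. Call $B$ \term{closed} if $\cl(B)=B$. The operator $\cl$ is a pregeometry: it is transitive because pp-formulas compose, and it has exchange because a basic subgroup of $G$ is finite or equal to $G$. If $b_1,\dots,b_n$ are $\cl$-independent over $k$, then the only coset pp-definable over $k$ which contains $(b_1,\dots,b_n)$ is $G^n$. Indeed, in a proper coset some coordinate has only finitely many values once the earlier ones are fixed.

\begin{lemma}\label{lem:dense}
Let $k$ be infinite and closed and let $L$ be a basic component. Every definable subset of $L$ of full rank has a point with all coordinates in $k$.
\end{lemma}

\begin{proof}
Choose $r=\rk L$ coordinates on which $L$ projects onto $G^r$ with finite kernel. The complement of our set in $L$ projects to a set of rank less than $r$. As $k$ is infinite, this projection omits a point of $k^r$. Any point of $L$ above it has all its coordinates in $\cl(k)=k$.
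\end{proof}

The next lemma uses the division ring of quasi-endomorphisms, as in \cite{BB,AM}.

\begin{lemma}\label{lem:dichotomy}
Either $\cl(B)$ is finite for every finite $B$, or $\cl(k\cup\{g\})/k$ is infinite whenever $k$ is closed and $g\notin k$.
\end{lemma}

\begin{proof}
Consider the basic groups $R\le G^2$ which are graphs of total finite-valued maps, and identify two of them if their difference has finite range. A map with infinite range is onto with finite kernel, so the classes form a division ring $D$. For each closed $k$, the group $G/k$ is a $D$-vector space. If $D$ is infinite, the second alternative follows.

Suppose that $D$ is finite, so that $G$ has finite exponent, and let $B$ be finite. Choose representatives $R_d$ for $d\in D$, with $R_1$ the identity. The maps $R_d+R_e-R_{d+e}$ and $R_dR_e-R_{de}$ have finite ranges. For each $H\in\HH$, choose a set $J$ of coordinates on which $H$ projects onto $G^J$ with finite kernel. There are then $d_{ij}\in D$ such that, for $i\notin J$, the expression $h_i-\sum_{j\in J}R_{d_{ij}}(h_j)$ takes finitely many values on $H$. Let $N$ be the finite group generated by $B$ and all these finite sets, and let $N'=\sum_dR_d(N)$.

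The finite group $N'$ is invariant under each $R_d$, and $G/N'$ is a $D$-vector space. Each $H\in\HH$ is a finite index subgroup of the preimage of a subspace of $(G/N')^n$ defined by linear equations over $D$. The same is true of equality and of the graph of addition. This property is preserved by products, intersections and projections, so every basic group has it. If a basic group has finite fibers in its last coordinate, then its subspace contains no point $(0,\dots,0,y)$ with $y\neq0$. Hence $N'$ is closed, and $\cl(B)\subseteq N'$.
\end{proof}

\section{Model completeness after naming constants}

In this section only, $T$ is the elementary diagram of a model $M_0$ of an arbitrary locally modular strongly minimal theory. In a model $N$ of $T$, let $\ecl^N(B)$ be the union of the finite sets defined by existential formulas over $B$. Since we will compare models which are not known to be elementary in one another, superscripts record where a closure is computed.

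If $A\models T_\forall$ and $b$ is a tuple from $A$, let $\rho_A(b)$ be the least rank of an existential formula true of $b$ in $A$. In any model of $T$ extending $A$ we have $\dim b\le\rho_A(b)$, and
\begin{equation}\label{eq:rho}
\text{in some model of $T$ extending $A$ we have }\dim b=\rho_A(b).
\end{equation}
Otherwise, by compactness, an existential formula true of $b$ would imply a disjunction of formulas of rank less than $\rho_A(b)$.

\head{Independent tuples.} We begin with a counting argument in the spirit of \cite{GHLLM}.

\begin{lemma}\label{lem:indep}
Let $N\subseteq N'$ be models of $T$ and let $b$ be independent in $N$.
\begin{enumerate}
\item The tuple $b$ satisfies the same existential formulas in $N$ and $N'$.
\item We have $\ecl^N(b)=\ecl^{N'}(b)$. For $c$ in this set, $bc$ satisfies the same existential formulas in $N$ and $N'$.
\item For such $c$, the tuple $bc$ satisfies an existential formula $\phi(\bar y,z)$ all of whose instances have finitely many solutions $z$.
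\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then $\rho_{N'}(b)<|b|$. Extend $N'$ to a model $N''$ as in \eqref{eq:rho}. Let $b'\subseteq b$ be a basis for $b$ in $N''$ and let $c$ be another coordinate of $b$. By projecting, we get an existential formula $\phi$ of rank at most $|b'|$ which holds of $b'c$ in $N''$. Since $b'$ is independent in both $N$ and $N''$, the formula $\phi(b',z)$ has the same finite number of solutions in both. Solutions in $N$ remain solutions in $N''$, so $c$ is a solution in $N$. This contradicts the independence of $b$.

Having at least $r$ solutions is an existential condition. So by (1), an existential formula over $b$ with finitely many solutions in either model has the same solutions in both. This gives (2).

For (3), suppose that the existential formula $\phi(b,z)$ has exactly $r$ solutions, among them $c$. By (1) it has at most $r$ solutions in every model extending $N$. By compactness, some existential formula true of $b$ implies that $\phi(\bar y,z)$ has at most $r$ solutions. Conjoin it to $\phi$.
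\end{proof}

\head{Existentially closed models.} Let $W$ be an existentially closed model of $T_\forall$ with $|W|>|T|$. We show that $W$ carries a modular geometry.

\begin{lemma}\label{lem:ec}
There is a model $U\supseteq W$ of $T$ such that $\ecl^U(B)=\acl^U(B)\cap W$ for all $B\subseteq W$.
\end{lemma}

\begin{proof}
Suppose that $b,c$ are tuples from $W$ and that $\dim(bc)=\rho_W(bc)=\rho$ in some model of $T$ extending $W$. Let $s=\dim b$ in that model, and let $\phi(\bar y,\bar z)$ be an existential formula of rank $\rho$ true of $bc$. By uniform finiteness, the condition that $\phi(\bar y,\cdot)$ has rank at least $\rho-s$ is existential. It has rank at most $s$. It holds of $b$ in the model, and hence in $W$. Therefore $\rho_W(b)=s$.

By this observation, \eqref{eq:rho} and compactness, there is a model $U\supseteq W$ in which $\dim b=\rho_W(b)$ for all tuples $b$ from $W$. If $b$ is independent and $c\in\acl^U(b)\cap W$, then $bc$ satisfies an existential formula of rank $|b|$, so $c\in\ecl^U(b)$. Conversely, $\ecl^U(B)\subseteq W$ because $W$ is existentially closed.
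\end{proof}

Fix such a $U$, which we may take to be very saturated and homogeneous.

\begin{lemma}\label{lem:modular}
Work in $U$. Let $A\subseteq W$ be finite and let $b_1,b_2\in W$ be independent with $\dim(b_1b_2/A)=1$. Then $W\cap\acl(b_1b_2)\cap\acl(A)$ contains a non-algebraic element.
\end{lemma}

\begin{proof}
We may assume $b_1,b_2\notin\acl(A)$. Choose $b_1'\in W\setminus\acl(Ab_1b_2)$, and choose $b_2'$ so that $b_1'b_2'$ and $b_1b_2$ have the same strong type over $A$. Since $b_2\in\ecl(Ab_1)$, we have $b_2'\in\ecl(Ab_1')\subseteq W$.

Let $g$ be generic over all these elements. By modularity over $g$, some $c\notin\acl(g)$ lies in $\acl(b_1b_2g)\cap\acl(Ag)$. It then lies in $\acl(b_1'b_2'g)$ as well, so $\dim(b_1b_2b_1'b_2')\le3$. Consequently
\[
b_2'\in\ecl(b_1b_2b_1'),\qquad b_2'\in\acl(Ab_1'),\qquad b_2\in\acl(b_1b_1'b_2').
\]
Fix formulas witnessing these three facts, with bounds on their numbers of solutions. The existence of such a $b_2'$ is then a first order property of $b_1'$ over $Ab_1b_2$. As $b_1'$ is generic, some element of $M_0$ has this property too. The corresponding witness $e$ lies in $\ecl(b_1b_2)\subseteq W$ and in $\acl(A)$. It is non-algebraic because $b_2\in\acl(b_1e)$.
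\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
We use Robinson's test. Let $N\subseteq N'$ be models of $T$. Passing to an elementary extension of the pair, assume $|N|>|T|$. Choose $N'\subseteq W\subseteq U$ as above. Lemmas~\ref{lem:indep} and~\ref{lem:ec} give
\begin{equation}\label{eq:closed}
\acl^U(b)\cap W=\ecl^N(b)\subseteq N\quad\text{whenever $b$ is independent in $N$.}
\end{equation}
We will show that $\acl^U(b)\cap W\subseteq N$ for every tuple $b$ from $N$.

\head{Pairs.} Let $a,b\in N$ and $c\in\acl^U(ab)\cap W$. By \eqref{eq:closed}, we may assume that $a,b,c$ are pairwise independent in $U$ and that $a,b$ are interalgebraic in $N$. Choose $u\in N$ outside $\acl^N(a)\cup\acl^U(ab)$. An automorphism of $U$ taking $ab$ to $au$ takes $c$ to an element $a'\in\ecl^U(au)=\ecl^N(au)$, and $a,u,a'$ are pairwise independent in $U$. Now $u\in\ecl^U(aa')$, so $u\in\acl^N(aa')$ by Lemma~\ref{lem:indep}(2). It follows that $a'$ and $b$ are independent in $N$.

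By Lemma~\ref{lem:modular}, there is a non-algebraic $d\in W\cap\acl^U(a'b)\cap\acl^U(cu)$. By \eqref{eq:closed}, $d\in\ecl^N(a'b)$. Since $u\notin\acl^U(a'b)$, the pair $ud$ is independent in $U$, and $c\in\acl^U(ud)$. It is enough to show that $ud$ is independent in $N$.

Suppose instead that $d\in\acl^N(u)$. Composing two formulas from Lemma~\ref{lem:indep}(3), we get an existential $\phi$ with $N\models\phi(a,b,u,d)$ whose instances all have finitely many solutions in the last variable. In $N$, the pair $ab$ is independent from $ud$ over the model $M_0$, so its type over $M_0ud$ is finitely satisfiable in $M_0$. Thus $N\models\phi(a_0,b_0,u,d)$ for some $a_0,b_0\in M_0$. This remains true in $U$, so $d\in\acl^U(u)$, a contradiction.

\head{Longer tuples.} Let $c\in\acl^U(b_1,\dots,b_n)\cap W$ with $b_i\in N$ and $n\ge3$. By induction we may assume that no $b_i$ can be omitted. Apply Lemma~\ref{lem:modular} with $A=\{c,b_3,\dots,b_n\}$. The resulting element $e$ is in $N$ by the case of pairs, and $c\in\acl^U(e,b_3,\dots,b_n)$ by exchange. So $c\in N$ by induction.

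\head{Conclusion.} Suppose that an existential formula over $N$ in one free variable has a solution in $U$. If its solution set is cofinite, it meets $M_0$. If it is finite, it lies in $\acl^U(N)\cap W=N$. Replacing quantified variables by elements of $N$ one at a time, we see that $N$ is existentially closed in $U$, and hence in $N'$.
\end{proof}

As in \cite{GHLLM}, this has a consequence for arbitrary computable signatures. For general strongly minimal theories, Andrews and Knight obtain $0'''$-computable copies \cite{AK}.

\begin{corollary}
If a locally modular strongly minimal theory has a computable model, then each of its countable models has a $0''$-decidable copy.
\end{corollary}

\begin{proof}
The elementary diagram of the computable model is axiomatized by its $\forall\exists$ sentences, so it is $0''$-computable. Now relativize the theorem of Harrington and Khisamiev that all countable models of a decidable $\aleph_1$-categorical theory have decidable copies \cite{Ha,Kh}.
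\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem~\ref{thm:main} is vacuous for $\aleph_0$-categorical theories and follows from Theorem~\ref{thm:AM} for disintegrated ones. We therefore return to the standing assumptions of Section~\ref{sec:group}. Let $m\ge2$ bound the arities of the signature.

\subsection{Proof strategy}

A tuple $p$ from $G$ determines a finite structure, made of the fibers $F(p_i)$. For tuples of bounded length, its isomorphism type is controlled by finitely many cosets. Our main tool, the cube lemma, shows that these same cosets control tuples of \emph{any} length, as long as the coordinates which we move are non-algebraic.

We apply the lemma twice. The first application shows that if an algebraic element imitates a generic one on its neighborhoods in a certain graph, then it imitates a generic one everywhere. This lets us enumerate $G_0$. The second shows that a model of dimension one contains recognizable copies of all finite pieces of the larger models. We then assemble these pieces.

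\subsection{Configurations}

Let $I$ be finite and $p,q\in G^I$. An \term{isomorphism} $\theta\colon p\to q$ is a family of bijections $\theta_i\colon F(p_i)\to F(q_i)$ which together preserve all atomic formulas of $T$ and their negations, including equality. We write $p\cong q$ if one exists. Note the following.
\begin{itemize}
\item A family is an isomorphism if its restrictions to sets of at most $m$ indices are.
\item If $p_i=p_j$ and $q_i=q_j$, then $\theta_i=\theta_j$.
\item An automorphism $\sigma$ of the monster model induces an isomorphism $p\to\sigma(p)$.
\end{itemize}

\begin{definition}
For $b,b'\in G^I$, write $b\approx_r b'$ if
\[
b\circ f+v\ \cong\ b'\circ f+v
\]
whenever $|J|\le r$, $f\colon J\to I$, and $v$ is generic over $bb'$ in a basic component $L\le G^J$.
\end{definition}

\begin{lemma}\label{lem:local}
For all $n,r$ there is a finite set $\Delta(n,r)$ of $M_0$-definable cosets in $G^n$, not depending on $\HH$, such that $b\approx_rb'$ whenever $b$ and $b'$ lie in the same members of $\Delta(n,r)$.
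\end{lemma}

\begin{proof}
For each $j\le r$, the tuples in $G^j$ fall into finitely many isomorphism classes, each $\varnothing$-definable. By Fact~\ref{fact:HP}, the class of a tuple is determined by its membership in finitely many $M_0$-definable cosets $Y$. By \eqref{eq:generic}, $b\circ f+v\in Y$ if and only if $b\circ f\in Y$ and $L$ is contained in the group of $Y$. So we may take all the nonempty sets $\{b:b\circ f\in Y\}$.
\end{proof}

We apply this lemma to tuples of length less than $n$ by repeating coordinates.

\subsection{The cube lemma}

We start with a special case, which shows the mechanism and will also be needed later.

\begin{lemma}[Warm-up]\label{lem:warm}
Let $b\in G^m$ and let $L\le G^m$ be a basic component such that each member of $\Delta(m,2m)$ containing $b$ contains $b+L$. If $w$ is generic in $L$ over $b$, there is an isomorphism $b\to b+w$ which is the identity at each coordinate where $L$ vanishes.
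\end{lemma}

\begin{proof}
Let $w'$ be generic in $L$ over $bw$, and put $b'=b+w'$. By \eqref{eq:generic} and Lemma~\ref{lem:local}, $b\approx_{2m}b'$, so $(b,b+w)\cong(b',b'+w)$. This gives isomorphisms $\theta^0\colon b\to b'$ and $\theta^1\colon b+w\to b'+w$ which agree wherever $L$ vanishes. Both $b'$ and $b'+w$ are generic in $b+L$ over $b$, so some automorphism $\sigma$ fixing $\acl(b)$ takes the first to the second. Then $(\theta^1)^{-1}\sigma\theta^0$ is as required.
\end{proof}

We had no control over $\theta^0$ and $\theta^1$ at the common coordinates, but they cancelled there. We now repeat this cancellation, one coordinate at a time. Put $r(n)=n2^{n+1}$.

\begin{lemma}[Cube lemma]\label{lem:cube}
Let $X\subseteq G^I$ be an $M_0$-definable coset of a basic component $K$. Let $p\in X$, and let $z$ be generic in $X$ over $M_0$. Suppose that
\begin{enumerate}
\item $I_0\subseteq I$ is a set of coordinates on which $K$ vanishes,
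\item $I_1\subseteq I$ is a set of coordinates $i$ with $p_i\notin G_0$,
\item $\cA$ is a cover of $I$ by sets $\alpha$ with $p|\alpha\approx_{r(|\alpha|)}z|\alpha$.
\end{enumerate}
Then there are bijections $\theta_i\colon F(p_i)\to F(z_i)$ for $i\in I_0\cup I_1$, equal to the identity for $i\in I_0$, whose restriction to each $\alpha\in\cA$ extends to an isomorphism $p|\alpha\to z|\alpha$.
\end{lemma}

\begin{proof}
For $i\in I_0$ we have $p_i=z_i\in G_0$, and $K$ does not vanish at any $i\in I_1$. List $I_1$ as $i_1,\dots,i_\ell$. Call $I_0$ \term{block} $0$ and call $\{i_j\}$ block $j$. Let $K_0=K$, and for $j\ge1$ let $K_j$ be the connected component of $\{v\in K:v_{i_j}=0\}$. Choose generic elements $u_j\in K_j$, independently over $pz$. For $S\subseteq\{0,\dots,\ell\}$ put $u_S=\sum_{j\in S}u_j$. We need two facts.
\begin{itemize}
\item[(A)] The point $p+u_j$ is generic in $X$ over $(u_l)_{l\neq j}$.
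\item[(B)] For each $n$, some automorphism $\sigma_n$ fixes $u_0,\dots,u_{n-1}$, takes $z$ to $z+u_n$, and fixes $F((z+u_S)_i)$ pointwise for all $i$ in block $n$ and all $S\subseteq\{0,\dots,n-1\}$.
\end{itemize}
For $j=0$, fact (A) is clear. For $j\ge1$, the coordinate $i_j$ of $p+u_j$ is the non-algebraic element $p_{i_j}$, and over it $p+u_j$ has rank at least $\rk K_j=\rk K-1$. Thus $p+u_j$ is generic in $X$, and the other $u_l$ are independent from it. For (B), let $B$ consist of $u_0,\dots,u_n$ and the coordinates of $z$ in block $n$. The coset $z+K_n$ is definable over $\acl(B)$, and both $z$ and $z+u_n$ are generic in it over $B$. Take $\sigma_n$ fixing $\acl(B)$.

For $q\in X$ and $-1\le n\le\ell$, an \term{$n$-match to $q$} is a family of isomorphisms
\[
\theta^S_\alpha\colon(p+u_S)|\alpha\to(q+u_S)|\alpha\qquad(\alpha\in\cA,\ S\subseteq\{0,\dots,n\})
\]
such that, for each $i$ in block $j$:
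\begin{itemize}
\item if $j\le n$, the bijection $\theta^S_{\alpha,i}$ does not depend on whether $j\in S$;
\item if $j>n$, it does not depend on the choice of $\alpha\ni i$.
\end{itemize}
We construct an $n$-match to $z$ by downward induction on $n$.

\head{The case $n=\ell$.} Here each $\alpha$ may be treated separately. Let $J$ consist of $0$ and the numbers of the blocks meeting $\alpha$, so $|J|\le|\alpha|+1$. It suffices to find, for each $S'$ disjoint from $J$, an isomorphism between the concatenated tuples
\[
\big((p+u_{S'}+u_S)|\alpha\big)_{S\subseteq J}\quad\text{and}\quad\big((z+u_{S'}+u_S)|\alpha\big)_{S\subseteq J},
\]
since an isomorphism automatically agrees on repeated coordinates. If $S'=\varnothing$, hypothesis (3) provides one, because $(u_S|\alpha)_{S\subseteq J}$ is generic in a basic component. If $S'\ne\varnothing$, then by (A) both $p+u_{S'}$ and $z+u_{S'}$ are generic in $X$ over $(u_j)_{j\in J}$, so an automorphism provides one.

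\head{The inductive step.} Given an $n$-match $\theta$ to $z$ with $n\ge0$, define
\[
\eta^S_\alpha=\big(\theta_\alpha^{S\cup\{n\}}\big)^{-1}\circ\sigma_n\circ\theta^S_\alpha\qquad(S\subseteq\{0,\dots,n-1\}).
\]
This is an isomorphism $(p+u_S)|\alpha\to(p+u_n+u_S)|\alpha$. The conditions for blocks other than $n$ are inherited from $\theta$. On block $n$ the two outer maps cancel and $\sigma_n$ is the identity. So $\eta^S_\alpha$ is the identity there, and in particular does not depend on $\alpha$. Thus $\eta$ is an $(n-1)$-match to $p+u_n$. By (A), some automorphism fixing $M_0u_0\dots u_{n-1}$ takes $p+u_n$ to $z$. Composing with it gives an $(n-1)$-match to $z$.

The resulting $(-1)$-match proves the lemma. It is the identity on block $0$ because the last automorphism fixes $M_0$.
\end{proof}

\subsection{Algebraic closure}\label{sec:closure}

We next describe algebraic closure in $G$ in terms of a finite amount of data. This requires moving points which may be algebraic, so the cube lemma does not apply to them directly. Instead we apply it to generic translates of these points, and use the translates to coordinate our choices.

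\head{The graph.} Let $\Delta_1$ be the closure of $\Delta(m,2m)\cup\{G^m\}$ under nonempty intersections. Let $Y\in\Delta_1$ be a coset of $H$. Call a position $s\le m$ \term{constant} if $H$ has finite projection to $s$. Divide the other positions into \term{classes}, putting $s,s'$ together if the projection of $H$ to $(s,s')$ has rank $1$.

For a class $\beta$, let $H_{Y,\beta}$ be the connected component of $\{h\in H:h|\beta=0\}$. It vanishes exactly on $\beta$ and the constant positions. Choose a set $J$ of positions on which it projects onto $G^J$ with finite kernel, and let $Y_\beta=\{y\in Y:y|J=0\}$. Then $Y_\beta$ has rank $1$, projects onto $G$ at each position of $\beta$, and meets every coset of $H_{Y,\beta}$ in $Y$.

Let $\RR$ consist of the diagonal of $G^2$ and those projections of the cosets $Y$ and $Y_\beta$ to ordered pairs of positions which have rank $1$ and map onto both coordinates. Then $\Gamma=\bigcup\RR$ is a graph of bounded degree on $G$. Let $E\subseteq G_0$ be the union of the finite projections of the $Y$ and $Y_\beta$ to single positions. Thus:
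\begin{itemize}
\item if $b\in Y$ and $s,s'\in\beta$, then $b_s$ and $b_{s'}$ are adjacent in $\Gamma$;
\item if $y\in Y_\beta$ and $s\in\beta$, then each coordinate of $y$ is adjacent to $y_s$ or lies in $E$.
\end{itemize}

\head{The remaining data.} Let $\Lambda$ consist of a symbol $0$ and all triples $(Y,\beta,s)$ such that $H_{Y,\beta}$ does not vanish at $s$. If all connected components of $\Gamma$ are finite, their sizes have a bound $n_0$ by compactness. Otherwise put $n_0=0$. Let
\[
n_1=|E|+\max(n_0,m+m^2),\qquad\Delta_2=\Delta\big(n_1,r(n_1|\Lambda|)\big).
\]
We now take $\HH$ to be the set of groups of the cosets in $\Delta_1\cup\Delta_2\cup\RR$. Let $k_0\subseteq G_0$ be a finite set containing $E$, each $g$ with $F(g)=\varnothing$, and the coordinates of one point from each of these cosets. All these cosets are pp-definable over $k_0$, and every closed set containing $k_0$ is a union of components of $\Gamma$.

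\head{Tests.} A \term{shape} is a coset $Z\subseteq G^n$ defined by imposing one condition for each $j>1$: either $(y_i,y_j)\in R$ for some $i<j$ and $R\in\RR$, or $y_j=e$ for some $e\in E$. It has rank $1$ and finite fibers over $y_1$. A \term{test} consists of a shape $Z$, a map $f\colon J\to\{1,\dots,n\}$ with $J$ finite, and parameters $c,c'\in G^J$. An element $g$ \term{passes} the test if
\[
y\circ f+c\ \cong\ y\circ f+c'\quad\text{for all $y\in Z$ with $y_1=g$.}
\]
Call $k\subseteq G$ \term{complete} if every test with parameters from $k$ which is passed by cofinitely many elements is passed by all elements outside $k$.

\begin{proposition}\label{prop:closure}
Let $k$ be closed with $k_0\subseteq k\subseteq G_0$. Suppose that all components of $\Gamma$ are finite, or that $k$ is infinite and complete. Then every tuple from $G$ which is $\cl$-independent over $k$ is algebraically independent. Hence $k=G_0$, and $\acl(B)\cap G=\cl(G_0\cup B)$ for all $B\subseteq G$.
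\end{proposition}

Fix such a $k$. Given a finite set $A\subseteq G$, regard it as a tuple $a\in G^A$. By the descending chain condition there is a smallest coset which is pp-definable over $k$ and contains $a$. Let $K$ be the connected component of its group. A \term{perturbation} of $A$ is a tuple $a+u$ with $u$ generic in $K$ over $a$.

The coset $a+K$ is $M_0$-definable, and $K$ vanishes at the points of $A\cap k$. By \eqref{eq:generic}, $a$ and $a+u$ satisfy the same pp-formulas over $k$. Any subtuple of $a$ which is $\cl$-independent over $k$ becomes algebraically independent in $a+u$, since $K$ projects onto those coordinates.

\begin{lemma}\label{lem:piece}
Let $a+u$ be a perturbation of $A$ and let $B\subseteq A$. Suppose that $|B|\le n_1$, or that $B=P\cup E$ for a $\Gamma$-connected set $P$ disjoint from $k$. Then $a|B\approx_{r(|B||\Lambda|)}(a+u)|B$.
\end{lemma}

\begin{proof}
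If $|B|\le n_1$, this follows from the choice of $\Delta_2$. Otherwise $\Gamma$ has an infinite component, so $k$ is infinite and complete. List $B$ by starting at some $t\in P$, following a spanning tree of $P$, and then listing $E$. This gives a shape $Z$ containing $a|B$. Write $u'=u|B$. By the minimality in the definition of $K$, the element $u'$ lies in the connected component of the group of $Z$.

Let $f\colon J\to B$, and let $v$ be generic over $au$ in a basic component $L\le G^J$. Consider the test given by $Z$ and $f$ with parameters $v$ and $u'\circ f+v$. If $y\in Z$ and $y_1$ is generic over $uv$, then $y$ and $y+u'$ are generic over $uv$ in the same coset of that connected component. They are therefore conjugate over $v$, and $y\circ f+v\cong(y+u')\circ f+v$. So cofinitely many elements pass the test.

Suppose that $t$ fails it. The statement that cofinitely many elements pass and $t$ fails is a first order property of $(u,v)$ over $t$, and $(u,v)$ is generic in $K\times L$ over $t$. By Lemma~\ref{lem:dense}, some tuple from $k$ has the same property. As $t\notin k$, this contradicts completeness. So $t$ passes, and taking $y=a|B$ proves the lemma.
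\end{proof}

\begin{lemma}\label{lem:lift}
For every finite $A\subseteq G$ there is a finite $A^+\supseteq A$ with a perturbation $a+u$ such that $a|A\cong(a+u)|A$.
\end{lemma}

\begin{proof}
Form $A^+$ by adding to $A$ the set $E$ and the coordinates of all points $y\in Y_\beta$ with $y_s\in A$ for some $s\in\beta$, as $Y$ and $\beta$ vary. Let $a+u$ be a perturbation of $A^+$, with group $K$. The connected components of the graph induced by $\Gamma$ on $A^+\setminus k$ will be called \term{pieces}.

\head{Applying the cube lemma.} Choose generic elements $w_{Y,\beta}\in H_{Y,\beta}$, independently over $au$. Put $w_0=0$, and for $\lambda=(Y,\beta,s)\in\Lambda$ let $w_\lambda$ be coordinate $s$ of $w_{Y,\beta}$. On the index set $I=A^+\times\Lambda$, define
\[
p_{g,\lambda}=g+w_\lambda,\qquad z_{g,\lambda}=g+u_g+w_\lambda.
\]
Both tuples lie in the image $X$ of $(a+K)\times\prod H_{Y,\beta}$ under an integer matrix. This is an $M_0$-definable coset of a basic component, and $z$ is generic in it. Let
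\[
I_0=(A^+\cap k)\times\{0\},\qquad I_1=A^+\times(\Lambda\setminus\{0\}).
\]
Let $\cA$ consist of the sets $B\times\Lambda$ where $|B|\le n_1$ or $B=P\cup E$ for a piece $P$. Hypotheses (1) and (2) of the cube lemma are clear. Hypothesis (3) follows from Lemma~\ref{lem:piece}, by absorbing the $w_\lambda$ into the generic tuple $v$.

We obtain bijections on $I_0\cup I_1$. For each piece $P$, extend them to an isomorphism $\theta^P$ on $(P\cup E)\times\Lambda$. Define $\theta_g\colon F(g)\to F(g+u_g)$ to be $\theta^P_{g,0}$ for $g\in P$, and the identity for $g\in k$. We must show that $(\theta_{b_s})_{s\le m}$ is an isomorphism for every $b\in A^m$.

\head{Checking one tuple.} Let $Y$ be the least member of $\Delta_1$ containing $b$. Call a class $\beta$ of $Y$ \term{active} if the points $b_s$ for $s\in\beta$ lie outside $k$. They then lie in a single piece. At every position not in an active class we have $b_s\in k$.

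For each active $\beta$, choose $y^\beta\in Y_\beta\cap(b+H_{Y,\beta})$. It agrees with $b$ on $\beta$, so its coordinates lie in $A^+$. Let $B$ consist of $E$ and the coordinates of $b$ and of all the $y^\beta$. Then $|B|\le n_1$, so the bijections on $I_0\cup I_1$ extend to an isomorphism $\eta$ on $B\times\Lambda$. Put
\[
\gamma_s=\eta_{b_s,0}^{-1}\circ\theta_{b_s}.
\]
It suffices to show that $\gamma$ is an isomorphism $b\to b$. It is the identity outside the active classes. So it suffices to show, for each active $\beta$, that the family $\gamma^\beta$ which equals $\gamma$ on $\beta$ and the identity elsewhere is an isomorphism $b\to b$.

Let $P$ be the piece of $\beta$, and put $b^\beta=y^\beta+w_{Y,\beta}$. Coordinate $s$ of $b^\beta$ is the coordinate of $p$ with index $(y^\beta_s,\lambda)$, where $\lambda=(Y,\beta,s)$ if this triple is in $\Lambda$ and $\lambda=0$ otherwise. These indices lie in both $B\times\Lambda$ and $(P\cup E)\times\Lambda$. For $s\in\beta$ the index is $(b_s,0)$. For $s\notin\beta$ it lies in $I_0\cup I_1$, where $\eta$ and $\theta^P$ agree. Thus $\eta^{-1}\theta^P$ gives an isomorphism $b^\beta\to b^\beta$ which equals $\gamma$ on $\beta$ and the identity elsewhere.

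Finally, $b^\beta-b$ is generic in $H_{Y,\beta}$ over $b$. By Lemma~\ref{lem:warm}, there is an isomorphism $b\to b^\beta$ which is the identity on $\beta$. Conjugating by it shows that $\gamma^\beta$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
It is enough to consider tuples in $N=M_\omega$. Let $(b_j)_{j<\omega}$ be any $\cl$-basis of $G(N)$ over $k$, and fix an algebraically independent sequence $(x_j)_{j<\omega}$ in $G$.

Suppose that $A$ is finite and $\{b_0,\dots,b_l\}\subseteq A\subseteq\cl(k\cup\{b_0,\dots,b_l\})$. Apply Lemma~\ref{lem:lift}, followed by an automorphism over $M_0$. We get a map $h\colon A\to G$ which sends $b_j$ to $x_j$ for $j\le l$ and preserves pp-formulas over $k$ and their negations. It comes with bijections $F(g)\to F(h(g))$ forming an isomorphism. For each $g$, a pp-formula confines $h(g)$ to a fixed finite set once $l$ is large. By K\"onig's lemma we get such a map $h$, with bijections, on all of $G(N)$.

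The range of $h$ is $Q=\cl(k\cup\{x_j:j<\omega\})$. Indeed, if a pp-formula $\phi(\bar x,y)$ over $k$ has a finite nonzero number of solutions, then $\phi(\bar b,y)$ has the same number, and $h$ is injective. The bijections preserve equality, so they combine to an isomorphism from $N$ onto the substructure $\bigcup_{g\in Q}F(g)$.

This substructure does not depend on the basis. So for any two bases $(b_j)$ and $(b'_j)$, some automorphism of $N$ takes each $F(b_j)$ onto $F(b_j')$. Let the first basis begin with a given $\cl$-independent tuple, and the second with an algebraically independent tuple of the same length. Each $F(b_j)$ is nonempty and its elements are interalgebraic with $b_j$, and likewise for $b_j'$. Hence the given tuple is algebraically independent.
\end{proof}

\begin{corollary}\label{cor:infinite}
The group $G(M_1)/G_0$ is infinite, and $\cl(\{g_0\})$ is infinite for some $g_0\in G_0$.
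\end{corollary}

\begin{proof}
If all finite sets had finite closure, then all components of $\Gamma$ would be finite. Proposition~\ref{prop:closure} would give $G_0=\cl(k_0)$, which is impossible since $G_0$ is infinite. So the second alternative of Lemma~\ref{lem:dichotomy} holds. Apply it to the closed set $G_0$, and also to $\cl(\varnothing)$ if that is finite.
\end{proof}

\subsection{The algorithms}

Now let $M$ be a computable model of positive dimension, and fix $x\in G(M)\setminus G_0$. By Theorem~\ref{thm:mc}, each $M_0$-definable relation on $M$ is both existential and universal with parameters, and so is computable. This is not uniform, but we need only finitely many relations.

We obtain a computable presentation of $G(M)$ in which $+$, $C$ and the members of $\HH$, $\Delta_2$ and $\RR$ are computable.\footnote{Andrews and Medvedev remark in \cite{AM} that an effectively interpreted group can be extracted from the proof of the group configuration theorem. We do not rely on this.} In particular, pp-formulas define uniformly c.e.\ sets. The sizes of the sets $F(g)$ are constant outside a finite set, and the fibers of each $R\in\RR$ have constant size. So we can compute these finite sets completely, and hence decide whether an element passes a test.

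The first lemma is a variant of the computation of the quasi-endomorphism ring in \cite{AM}.

\begin{lemma}[Rank algorithm]\label{lem:rank}
The rank of a basic group is computable from a pp-formula defining it.
\end{lemma}

\begin{proof}
A basic group has rank at least $r$ if and only if its projection to some $r$ coordinates is $G^r$. This holds if and only if that projection contains the $r$ tuples $(0,\dots,0,x,0,\dots,0)$. So lower bounds on ranks are c.e.

A quantifier free pp-formula defines a group $f^{-1}(H)\le G^n$, where $f$ is an integer matrix and $H$ is a product of members of $\HH\cup\{\{0\}\}$. We know $\rk H$, and
\[
\rk f^{-1}(H)+\rk\big(f(G^n)+H\big)=n+\rk H.
\]
Both groups on the left are basic, so we can compute their ranks by waiting for lower bounds with the right sum. A general basic group is a projection of some $f^{-1}(H)$, and the kernel of the projection is again of this form.
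\end{proof}

Thus we can decide whether a basic group has finite fibers, and the closure of a c.e.\ set is uniformly c.e.

\begin{lemma}[Enumerating the algebraic elements]\label{lem:G0}
The sets $G_0$ and $G(M_1)=\cl(G_0\cup\{x\})$ are c.e., and membership in $G_0$ is decidable for elements of $G(M_1)$.
\end{lemma}

\begin{proof}
Enumerate a set $k$ as follows. Start with $k_0\cup\{g_0\}$, where $g_0$ is given by Corollary~\ref{cor:infinite}. Close under $\cl$. Whenever $x$ passes a test with parameters already in $k$, add all elements which fail it.

A test with parameters in $G_0$ is passed by $x$ if and only if it is passed by cofinitely many elements, and in that case the exceptions lie in $G_0$. So $k\subseteq G_0$, and $k$ is closed, infinite and complete. By Proposition~\ref{prop:closure}, $k=G_0$, and $\cl(G_0\cup\{x\})$ is the group of the model $M_1=\acl(x)$. An element $g$ of this group is outside $G_0$ if and only if $x\in\cl(G_0\cup\{g\})$, which is also c.e.
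\end{proof}

Let $\mathcal L'$ be the two-sorted signature consisting of the relations of $T$, the relation $C$, the graph of $+$, and the members of $\HH$.

\begin{lemma}[Enumerating the generic existential formulas]\label{lem:type}
Consider existential $\mathcal L'$-formulas $\phi(x_1,\dots,x_n)$, with $n$ arbitrary, variables $x_i$ of sort $G$, and parameters from $M_0\cup G_0$. The set of those which hold of algebraically independent tuples is c.e.
\end{lemma}

\begin{proof}
Let $\Delta_3$ consist of $\Delta_2$, $\HH$, the diagonal and the graph of $+$. For $p\in G^I$, let $\langle p\rangle$ be the finite $\mathcal L'$-structure formed by the points $p_i$ and their fibers. Let $H(p)$ be the basic group of those $h\in G^I$ such that
\begin{itemize}
\item $h_i=0$ whenever $p_i\in G_0$;
\item $h\circ f$ lies in the group of $Y$ whenever $Y\in\Delta_3$ and $p\circ f\in Y$.
\end{itemize}
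Then $p+H(p)$ is $M_0$-definable, and so is $X_p=p+H(p)^0$, where $H(p)^0$ is the connected component.

Let $z$ be generic in $X_p$. By \eqref{eq:generic}, corresponding subtuples of $p$ and $z$ lie in the same members of $\Delta_3$. Apply the cube lemma with $I_0=\{i:p_i\in G_0\}$, with $I_1=I\setminus I_0$, and with $\cA$ the family of all sets of size at most $m$. It shows that
\begin{equation}\label{eq:iso}
\langle p\rangle\cong\langle z\rangle\text{ by a map which takes $p$ to $z$ and fixes all algebraic elements.}
\end{equation}

We claim that $\phi$ holds of independent tuples if and only if there is a tuple $p$ \emph{from $G(M_1)$} such that $\langle p\rangle$ contains the parameters of $\phi$, $\langle p\rangle\models\phi(p_1,\dots,p_n)$, and $H(p)$ projects onto its first $n$ coordinates. This condition is c.e.\ by Lemmas~\ref{lem:rank} and~\ref{lem:G0}. If it holds, then $z_1,\dots,z_n$ are independent and satisfy $\phi$ by \eqref{eq:iso}.

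Conversely, suppose that $\phi$ holds of an independent tuple. Extend this tuple to $q\in G^I$ so that $\langle q\rangle$ contains the parameters and the witnesses. Since $X_q$ is $M_0$-definable, $K=H(q)^0$ projects onto the first $n$ coordinates, and also onto each coordinate $i$ with $q_i\notin G_0$. We look for $p\in X_q(M_1)$ avoiding the following finitely many sets:
\begin{itemize}
\item $\{p:p\circ f\in Y\}$, for each $Y\in\Delta_3$ and $f$ with $q\circ f\notin Y$;
\item $\{p:p_i\in G_0\}$, for each $i$ with $q_i\notin G_0$.
\end{itemize}
Each of these meets $X_q(M_1)$ in the empty set or in a coset of an infinite index subgroup of $K(M_1)$. For the first kind this is because $K$ is connected, and for the second it is Corollary~\ref{cor:infinite}. By Neumann's lemma \cite{N}, finitely many cosets of infinite index subgroups cannot cover a group. So $p$ exists. It has $H(p)=H(q)$ and $X_p=X_q$. Applying \eqref{eq:iso} to both $p$ and $q$ shows that $\langle p\rangle\models\phi(p_1,\dots,p_n)$.
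\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n\le\omega$ and an independent sequence $\bar x$ of length $n$ in $G(M_n)$, so that $M_n=\acl(\bar x)$. A \term{locator} is a formula
\[
\exists g\,\big(\phi(\bar x,g)\wedge C(y,g)\big),
\]
where $\phi$ is a pp-formula over $G_0$ whose basic group has finite fibers in $g$. We can enumerate the locators. Each has finitely many solutions $y$, and by Proposition~\ref{prop:closure} every element of $M_n$ satisfies one.

A \term{condition} is a formula $\delta(\bar x,y_1,\dots,y_l)$ which is satisfiable in $M_n$ and is the conjunction of a complete atomic diagram on distinct $y_1,\dots,y_l$ with finitely many locators, at least one for each $y_i$. By Lemma~\ref{lem:type}, we can enumerate the conditions. We can also enumerate the pairs $(\psi,r)$ such that the locator $\psi$ has at least $r$ solutions.

Build an increasing sequence of conditions. At stage $s$, take the $s$th pair $(\psi,r)$. Search for a condition which includes all the conjuncts chosen so far and asserts $\psi$ of at least $r$ variables. One exists, since we can add solutions of $\psi$ to any realization of the current condition.

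The union of the atomic diagrams is a computable structure. Each condition has a finite nonzero number of realizations, so by K\"onig's lemma this structure has an embedding into $M_n$ which satisfies every condition. If a locator has exactly $r$ solutions, then all $r$ lie in the range of this embedding. The embedding is therefore onto.
\end{proof}

\section{A finite cover with spectrum \texorpdfstring{$\{0\}$}{\{0\}}}\label{sec:example}

The following example shows that Theorem~\ref{thm:main} cannot be extended to the prime model. As in \cite{HLZ}, we hide a noncomputable set in the relations of a group acting on the generic elements.

\begin{proposition}
There is a locally modular strongly minimal theory in a finite signature which is not disintegrated and has spectrum $\{0\}$.
\end{proposition}

\begin{proof}
Let $V=\F_2(t)$, with a computable enumeration, and let $\ell_n(v)$ be the coefficient of $t^n$ in the Laurent expansion of $v$ at $0$. Fix a noncomputable c.e.\ set $A$ of positive integers. If $n$ enters $A$ at stage $s\ge n$, let $Q_n$ be the finite additive group generated by the first $s$ elements of $V$ and the $t^j$ with $|j|\le n$. Define
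\[
f(v)=\sum_{n\in A,\ v\notin Q_n}\ell_n(v)\in\F_2.
\]
The sum is finite and computable, and $f(v+1)=f(v)$. Let $M=V\times\F_2$, with the pullback of the graph of addition on $V$ and the three permutations
\[
\sigma(v,e)=(tv,e),\qquad\tau(v,e)=(v+1,e+f(v)),\qquad\iota(v,e)=(v,e+1).
\]
This is a computable structure in which every element is algebraic, so it is the prime model of its theory.

Let $\kappa_j=(\tau\sigma^j\tau\sigma^{-j})^2$ for $j\ge1$. This map fixes $v$ and adds to $e$ the quantity
\[
f(v)+f(v+t^j)+f(t^{-j}v)+f(t^{-j}v+t^{-j}).
\]
Consider the contribution of each $n\in A$. It is $0$ if $n>j$, it is $0$ for all but finitely many $v$ if $n<j$, and it is $1$ for $v\notin Q_j$ if $n=j$. So for any model $N\succ M$, on $N\setminus M$ we have
\begin{equation}\label{eq:lamp}
\kappa_j=\iota\ \text{ if } j\in A,\qquad\kappa_j=1\ \text{ if }j\notin A.
\end{equation}
Hence every copy of a model other than $M$ computes $A$.

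It remains to identify the geometry. The quotient $V(N)=N/\iota$ is an $\F_2(t)$-vector space containing $V$. Let $V'$ be any subspace containing $V$. The maps $v\mapsto tv$ and $v\mapsto v+1$ generate the lamplighter group $\langle\sigma,\tau\mid\tau^2,\kappa_j\ (j\ge1)\rangle$, which acts freely on $V(N)\setminus V'$. Let $\Sigma$ be the group on generators $\sigma,\tau,\iota$ subject to $\iota^2=\tau^2=1$, the centrality of $\iota$, and \eqref{eq:lamp}. Its quotient by $\langle\iota\rangle$ is the lamplighter group, and $\iota$ has no fixed points. So $\Sigma$ acts freely on the preimage of $V(N)\setminus V'$.

A linear automorphism of $V(N)$ fixing $V'$ pointwise commutes with the lamplighter group. It therefore lifts to an automorphism of $N$ which is the identity above $V'$: choose one point in each remaining $\Sigma$-orbit, send it to either point above its image, and extend equivariantly. Thus all points not above $V'$ have the same type over the preimage of $V'$. Taking $V'$ to come from an elementary submodel shows that the theory is strongly minimal. Taking $V'$ arbitrary shows that algebraic closure is linear span over $V$, which is modular and not disintegrated.
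\end{proof}

\section{Questions}

\subsection{Finite covers of fields}

One case of the conjecture of Andrews and Medvedev remains.

\begin{question}
Let $T$ be a strongly minimal theory in a finite signature which interprets a pure algebraically closed field. Must $\SRM(T)$ be $\varnothing$, $\{0\}$ or $\omega+1$?
\end{question}

Our cube lemma depends on having commuting translations along the fibers of the coordinate maps, and we know of no substitute for them over a field. It is also unclear to us whether such theories must be model complete after naming constants.

\subsection{Beyond strong minimality}

Laskowski showed that the elementary diagram of a trivial weakly minimal structure is near model complete, meaning that every formula is equivalent to a Boolean combination of existential formulas \cite{L1}. Theorem~\ref{thm:mc} suggests that triviality may be more than is needed.

\begin{question}
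Is the elementary diagram of every one-based weakly minimal structure near model complete?
\end{question}

\end{document}
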